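\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dTC}{dTC}
\DeclareMathOperator{\cat}{cat}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}

\begin{document}

\title[Lower bounds by averaging]{Lower Bounds for Distributional Topological Complexity and LS-category by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the cohomological lower bounds of Dranishnikov and Jauhari for $d\cat$ and $\dTC$, both with arbitrary coefficients and in their rational form. All of them follow from one explicit weighted average, which turns an $n$-distributed homotopy into ordinary homotopies on $n$ open sets. The proof uses no extension or tautness theorem for non-open sets and no computation of the cohomology of symmetric powers.
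\end{abstract}

\maketitle

\section{Introduction}

Imagine a robot with configuration space $X$ that can travel between two positions along several routes at once, sending a part of its mass along each. Dranishnikov and Jauhari~\cite{DJ} asked how many routes are needed if the plan is to depend continuously on the two positions. A closely related theory was found independently by Knudsen and Weinberger~\cite{KW}.

Let us make the question precise. Throughout, $X$ is a path-connected metric ANR and $P(X)$ is its space of paths $I=[0,1]\to X$ with the uniform metric $d$. For a metric space $Z$, we write $\mathcal B_n(Z)$ for the space of probability measures on $Z$ with at most $n$ support points, taken with the L\'evy--Prokhorov metric. An \emph{$n$-distributed homotopy} between maps $f,g:Y\to X$ is a continuous map
$$H:Y\to\mathcal B_n(P(X))$$
such that every path in $\supp H(y)$ runs from $f(y)$ to $g(y)$. By definition, $d\cat(X)<n$ if there is such a homotopy from $1_X$ to a constant map, and $\dTC(X)<n$ if there is one between the two projections $X\times X\to X$.

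How does one show that $n$ routes are not enough? The main result of~\cite{DJ} says that the classical estimates by cup-length and by zero-divisors remain valid for classes that come from the symmetric power $SP^{n!}$, and for all rational classes \cite[Theorems 4.7, 4.12 and Corollaries 4.8, 4.13]{DJ}. We give a simpler proof of these four statements.

The earlier proofs start with the sets $A_i$ on which exactly $i$ routes are used. These sets need not be open, which is an obstacle to the usual cup product argument. It is overcome in~\cite{DJ} by a theorem on extending deformations from arbitrary subsets of an ANR, and in~\cite{JO},\cite{DG} by passing to Alexander--Spanier cohomology. The rational bounds then require a second ingredient: the Dold--Thom theorem and the Steenrod--Nakaoka--Dold splitting in~\cite{DJ}, or the transfer isomorphism for orbit spaces in~\cite{DG}.

We keep the idea of counting routes, but we write down open sets and homotopies on them directly. Choose $i$ routes at random, give the choice a weight that vanishes when two of the routes coincide, and take the average in a normed space. The result is continuous wherever at least $i$ routes are used. Where exactly $i$ are used, there is only one choice up to order, so the averaging changes nothing.

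Here is the plan. Section~\ref{classical} collects the textbook facts that we use. Section~\ref{averaging} contains the averaging formula. In Section~\ref{bounds}, we read off the lower bounds, and in Section~\ref{epilogue}, we compare the argument with its predecessors.

\section{Classical Facts}\label{classical}

Cohomology is singular, with coefficients in an arbitrary ring $R$.

\subsection{Cup products}
The following is the usual source of cup-length estimates.

\begin{lemma}\label{cup}
If open sets $U_1,\dots,U_n$ cover $Y$ and $v_i\in H^*(Y;R)$ vanishes on $U_i$ for each $i$, then $v_1\smile\dots\smile v_n=0$.
\end{lemma}
\begin{proof}
Each $v_i$ comes from $H^*(Y,U_i;R)$, so the product comes from $H^*(Y,\bigcup U_i;R)=0$.
\end{proof}

\subsection{Neighborhood retracts}\label{anr}
We write $[x_1,\dots,x_m]$ for the points of the symmetric power $SP^m(X)=X^m/S_m$, and $\delta_m:X\to SP^m(X)$ for the diagonal map $x\mapsto[x,\dots,x]$.

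Metric ANRs, simplicial complexes and CW complexes represent the same homotopy types \cite[Chapter I, \S4]{MS}. The functor $SP^m$ preserves homotopy equivalences and takes simplicial complexes to CW complexes \cite[\S4.K]{H}. (Products of complexes are taken to be compactly generated; for metric spaces this changes nothing.) Thus, $SP^m(X)$ is homotopy equivalent to a metric ANR.

By the Kuratowski--Wojdys\l awski theorem, every metric space $L$ embeds as a closed subset of a bounded convex set $C$ in a normed space \cite[Chapter III]{Hu}. If $L$ is an ANR, then by definition there is a retraction $r:O\to L$ of an open neighborhood $O$ of $L$ in $C$.

\subsection{Eilenberg--MacLane spaces}\label{em}
For $k\ge1$, the CW complex $K=K(R,k)$ can be chosen to be an abelian group in the category of compactly generated spaces~\cite{Mi},\cite{Mc}. If $\iota\in H^k(K;R)$ is the fundamental class, then $a\mapsto a^*\iota$ is an isomorphism of groups $[X,K]\to H^k(X;R)$, where maps are added pointwise.

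\section{Averaging a Distributed Homotopy}\label{averaging}

\subsection{Integration on $\mathcal B_n(Z)$}
The L\'evy--Prokhorov distance $\rho(\mu,\nu)$ is the infimum of those $\epsilon>0$ for which $\mu(A)\le\nu(A^\epsilon)+\epsilon$ and $\nu(A)\le\mu(A^\epsilon)+\epsilon$ for all Borel sets $A$. Here $A^\epsilon$ is the open $\epsilon$-neighborhood of $A$. We need the familiar fact that integration is continuous in this metric.

\begin{lemma}\label{int}
Let $T$ be a topological space and let $G$ be a bounded continuous map of $Z\times T$ to a normed space. Then
$$\bar G(\mu,\tau)=\sum_{z\in\supp\mu}\mu(z)\,G(z,\tau)$$
is bounded and continuous on $\mathcal B_n(Z)\times T$.
\end{lemma}
\begin{proof}
If $\|G\|\le M$, then $\|\bar G\|\le M$. Fix $(\mu,\tau)$ and $\eta>0$. Choose $\epsilon>0$ smaller than $\eta$ and than all weights of $\mu$, and a neighborhood $N$ of $\tau$, so that the balls $B(z,\epsilon)$, $z\in\supp\mu$, are disjoint and $G$ stays within $\eta$ of $G(z,\tau)$ on $B(z,\epsilon)\times N$. If $\rho(\mu,\nu)<\epsilon$, then $\nu(B(z,\epsilon))\ge\mu(z)-\epsilon$. Match mass $\mu(z)-\epsilon$ of $\nu$ in each ball with the same mass of $\mu$ at its center. At most $n\epsilon$ of either measure is left over. Hence $\|\bar G(\nu,\tau')-\bar G(\mu,\tau)\|\le\eta+2Mn\eta$ for $\tau'\in N$.
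\end{proof}

\subsection{The open cover}

\begin{thm}\label{main}
Let $H$ be an $n$-distributed homotopy between $f,g:Y\to X$. Then $Y$ is covered by open sets $U_1,\dots,U_n$ such that the maps $\delta_if,\ \delta_ig:Y\to SP^i(X)$ are homotopic on $U_i$.
\end{thm}
\begin{proof}
Fix $i$. Take a homotopy equivalence $e:SP^i(X)\to L$ to an ANR, with $L\subset O\subset C$ and $r:O\to L$ as in Section~\ref{anr}. For a tuple of paths $\phi=(\phi_1,\dots,\phi_i)$, put
$$w(\phi)=\prod_{j<l}\min\{1,d(\phi_j,\phi_l)\},\qquad \gamma(\phi,t)=e[\phi_1(t),\dots,\phi_i(t)]\in L,$$
where $w=1$ if $i=1$. Note that $w(\phi)>0$ exactly when the paths $\phi_j$ are distinct. For $y\in Y$ and $\mu=H(y)$, we define
\begin{equation}\label{formula}
h(y,t)=\frac{\sum_\phi\mu(\phi_1)\cdots\mu(\phi_i)\,w(\phi)\,\gamma(\phi,t)}{\sum_\phi\mu(\phi_1)\cdots\mu(\phi_i)\,w(\phi)},
\end{equation}
where $\phi$ runs over $(\supp\mu)^i$. Both sums are continuous in $(y,t)$, by Lemma~\ref{int} applied to each of the variables $\phi_1,\dots,\phi_i$ in turn. So the set $W\subset Y$ where the denominator is positive is open, and $h:W\times I\to C$ is continuous. Since $I$ is compact, the set
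$$U_i=\{y\in W\mid h(y,t)\in O\text{ for all }t\in I\}$$
is open.

In~\eqref{formula}, all the points $\gamma(\phi,0)$ equal $e\delta_if(y)$ and all the points $\gamma(\phi,1)$ equal $e\delta_ig(y)$. Therefore $rh:U_i\times I\to L$ is a homotopy from $e\delta_if$ to $e\delta_ig$. As $e$ is a homotopy equivalence, $\delta_if\simeq\delta_ig$ on $U_i$.

Now suppose that $\supp H(y)$ consists of exactly $i$ paths. The tuples of positive weight are then the orderings of these paths, and they all give the same point $\gamma(\phi,t)$. Thus $y\in W$ and $h(y,t)\in L$ for all $t$, so $y\in U_i$. Hence the sets $U_1,\dots,U_n$ cover $Y$.
\end{proof}

\begin{rem}
For $i=1$, we may take $L=X$. Then $h(y,\cdot)$ is the center of mass of the routes, and $U_1$ is the set where this path stays in $O$. Averaging in a convex set and then retracting is an old device, familiar from Dugundji's extension theorem~\cite{Du}. The point of~\eqref{formula} is that the measure $H(y)$, together with the Vandermonde-like factor $w$, already supplies the coefficients of the average.
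\end{rem}

\section{Lower Bounds}\label{bounds}

\subsection{Classes from symmetric powers}

\begin{prop}\label{vanish}
Suppose that there is an $n$-distributed homotopy between $f,g:Y\to X$. For classes $\alpha_i\in H^{k_i}(X;R)$ with $k_i\ge1$, let
$$v=(f^*\alpha_1-g^*\alpha_1)\smile\dots\smile(f^*\alpha_n-g^*\alpha_n).$$
\begin{enumerate}
\item If every $\alpha_i$ lies in the image of $\delta_{n!}^*$, then $v=0$.
\item In any case, $n!\,v=0$.
\end{enumerate}
\end{prop}
\begin{proof}
If $\alpha$ is in the image of $\delta_i^*$, then $f^*\alpha-g^*\alpha$ vanishes on the set $U_i$ of Theorem~\ref{main}. By Lemma~\ref{cup}, it suffices to find $\alpha_i$ in this image for (1), and $i\alpha_i$ for (2).

(1) The map $\delta_{n!}$ factors through $\delta_i$: repeat each of $i$ points $n!/i$ times.

(2) Write $\alpha_i=a^*\iota$ with $a:X\to K$ as in Section~\ref{em}. The map
$$\hat a:SP^i(X)\to K,\qquad \hat a[x_1,\dots,x_i]=a(x_1)+\dots+a(x_i),$$
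satisfies $\hat a\delta_i=ia$. Thus $i\alpha_i=\delta_i^*(\hat a^*\iota)$.
\end{proof}

\begin{rem}
Products of the classes $f^*\alpha-g^*\alpha$ are the standard lower bound for the homotopic distance of Mac\'ias-Virg\'os and Mosquera-Lois~\cite{MM}. Distributional versions of that bound appear in~\cite{JO},\cite{DG}. The map $\hat a$ is the usual construction of a transfer by summation (see~\cite{Sm}). It plays the role of the symmetrization of rational classes in \cite[Section 4]{DG}.
\end{rem}

\subsection{The bound for $d\cat$}

\begin{thm}[{\cite[Theorem 4.7]{DJ}}]\label{catbound}
Let $\alpha_1,\dots,\alpha_n$ be classes of positive dimension in the image of
$$\delta_{n!}^*:H^*(SP^{n!}(X);R)\to H^*(X;R).$$
If $\alpha_1\smile\dots\smile\alpha_n\ne0$, then $d\cat(X)\ge n$.
\end{thm}
\begin{proof}
If $d\cat(X)<n$, then Proposition~\ref{vanish}(1) applies to $f=1_X$ and a constant map $g$. Since $f^*\alpha_i-g^*\alpha_i=\alpha_i$, the product is zero.
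\end{proof}

Part (2) of the proposition, applied to the same two maps, gives the following.

\begin{cor}\label{catrational}
If $n!\,\alpha_1\smile\dots\smile\alpha_n\ne0$ for some classes $\alpha_i\in H^*(X;R)$ of positive dimension, then $d\cat(X)\ge n$. In particular, $d\cat(X)$ is at least the cup-length of $H^*(X;\Q)$.
\end{cor}

\subsection{The bound for $\dTC$}
Following Farber~\cite{F}, we call $\beta\in H^*(X\times X;R)$ a \emph{zero-divisor} if it vanishes on the diagonal.

\begin{thm}[{\cite[Theorem 4.12]{DJ}}]\label{tcbound}
Let $\beta_1,\dots,\beta_n$ be zero-divisors of positive dimension in the image of
$$\delta_{n!}^*:H^*(SP^{n!}(X\times X);R)\to H^*(X\times X;R).$$
If $\beta_1\smile\dots\smile\beta_n\ne0$, then $\dTC(X)\ge n$.
\end{thm}
\begin{proof}
Suppose that $s$ is an $n$-distributed homotopy between the projections $X\times X\to X$. Give the ANR $X\times X$ the maximum metric. Sending a path $\phi$ to the path $t\mapsto(\phi(t),\phi(1))$ is an isometric embedding $P(X)\to P(X\times X)$, so pushing measures forward along it does not increase $\rho$. It therefore turns $s$ into an $n$-distributed homotopy from $f=1_{X\times X}$ to the map $g(x,y)=(y,y)$. Since $g$ takes values in the diagonal, $f^*\beta_i-g^*\beta_i=\beta_i$. By Proposition~\ref{vanish}(1), the product is zero.
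\end{proof}

Again, part (2) applies to the same two maps.

\begin{cor}\label{tcrational}
If $n!\,\beta_1\smile\dots\smile\beta_n\ne0$ for some zero-divisors $\beta_i\in H^*(X\times X;R)$ of positive dimension, then $\dTC(X)\ge n$. In particular, $\dTC(X)$ is at least the length of any non-zero product of rational zero-divisors.
\end{cor}

\begin{rem}
The rational cases of Corollaries~\ref{catrational} and~\ref{tcrational} are \cite[Corollaries 4.8 and 4.13]{DJ}. The argument for them in~\cite{DJ} goes through a statement about finite complexes, whereas here $X$ need not be compact or of finite type. The factor $n!$ cannot be omitted: $d\cat(\R P^2)=1$ \cite[Proposition 6.2]{DJ}, although the generator of $H^1(\R P^2;\Z_2)$ has non-zero square.
\end{rem}

\section{Epilogue}\label{epilogue}

Three ideas above belong to~\cite{DJ}: indexing the cover by the number of routes, regarding $i$ routes as one path in a symmetric power, and sliding $(x,y)$ to $(y,y)$ in the case of $\dTC$. What we add is formula~\eqref{formula} and the shorter proof that it allows.

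The simplest earlier argument that we know is that of Daundkar and Garc\'ia-Calcines \cite[Sections 3 and 4]{DG}, which treats arbitrary fibrations. It proves that the support depends continuously on the measure over each $A_i$, and then reaches open sets by Spanier's theorem that every subspace of a metric space is taut for Alexander--Spanier cohomology~\cite{Sp}. For the rational bounds, it uses the isomorphism
$$H^*(SP^m(X);\Q)\cong H^*(X^m;\Q)^{S_m}$$
and returns to singular cohomology. As its authors point out, their theorem gives Theorem~\ref{tcbound} under a stronger hypothesis on the classes.

In the present proof, no map is ever defined on $A_i$ alone, so there is nothing to extend and no reason to change the cohomology theory. The sets $U_i$ are open by their definition, and the rational bounds cost only the identity $\hat a\delta_i=ia$. Both invariants, with all coefficient rings, are covered by the single Proposition~\ref{vanish}.

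\end{document}
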